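# Algebraic Commitments and the Round Complexity of Sumcheck

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sumcheck protocol [LFKN92] verifies the sum of a low-degree polynomial over a product set of size $N$, given only oracle access to the polynomial. With $r$ rounds it costs $N^{O(1/r)}$. Matching lower bounds were known for algorithms without a prover and for Merlin–Arthur proofs. The known technique for more rounds does not apply to summation.

We prove that this tradeoff is optimal up to the constant in the exponent. Over every finite field, every $r$-round Interactive Proof for polynomial summation has cost $\Omega(N^{1/(2r+2)}/r^2)$, even with private coins. In particular, summing an $m$-variate polynomial over $\{0,1\}^m$ at polynomial cost takes $\Theta(m/\log m)$ rounds. Our starting point is the algebraic commitment of Chiesa, Forbes, and Spooner [CFS17], which hides a sum from a verifier that makes few queries. We show that such a commitment cannot be opened in few rounds either.

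We obtain two further results. For protocols whose soundness error shrinks polynomially with the field size, we find the exact exponent over large fields, already for the easier task of checking that a polynomial vanishes on a product set. We also improve the gap in the round hierarchy for proofs of proximity [GR17] from quadratic to linear.

**Keywords:** sumcheck; round complexity; algebraic query complexity; interactive proofs of proximity

## 1 Introduction

The *sumcheck protocol* of Lund, Fortnow, Karloff, and Nisan [LFKN92] is an Interactive Proof for the *polynomial summation* problem. The verifier has oracle access to a low-degree $m$-variate polynomial $P$ over a finite field $\mathbb F$. It wants to check that $\sum_{z\in H^m}P(z)=0$ for a given set $H\subseteq\mathbb F$. The protocol underlies $\mathbf{IP}=\mathbf{PSPACE}$ [Sha92] and much of the work on delegating computation [GKR15].

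Sumcheck uses one round per variable. Handling several variables at a time gives a tradeoff: writing $N:=|H|^m$, the cost with $r$ rounds is $N^{O(1/r)}$. It is natural to ask whether a different protocol could do substantially better.

An efficient constant-round protocol would put $\mathbf{coNP}$ in $\mathbf{AM}$ and collapse the polynomial hierarchy [BHZ87]. But sumcheck treats $P$ as a black box, so one can hope for an unconditional answer. Aaronson and Wigderson [AW09] raised a question of this kind when they asked whether algebrizing techniques can make the protocol of [LFKN92] constant-round. In this work we answer the black-box question for polynomial summation.

### 1.1 Prior techniques for round lower bounds

Without a prover, summation requires $N$ queries once the individual degree is at least $2(|H|-1)$. This was proved for $H=\{0,1\}$ in [JKRS09] and for general $H$ in [CFS17].

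For Merlin–Arthur proofs, [AW09] derive an $\Omega(\sqrt N)$ bound from communication complexity [Kla03]. Continuing along this route would require lower bounds for Arthur–Merlin communication, a long-standing open problem [GPW18].

The closest earlier work is due to Gur and Rothblum [GR17]. They prove multi-round lower bounds for deciding, from a low-degree extension over a field of characteristic $2$, whether a string has Hamming weight divisible by $3$. They use the method of Razborov and Smolensky [Raz87, Smo87], as does a recent oracle separation of $\mathbf{IP}=\mathbf{PSPACE}$ from the polynomial hierarchy [GLM26].

That method needs a small characteristic, and a target function that has high degree in that characteristic. It says nothing about summation, which is a *linear* function of the oracle. For $H=\{0,1\}$ and fields large enough for sumcheck to be sound, we know of no earlier superpolynomial lower bound for summation, even for two-message Arthur–Merlin proofs.

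### 1.2 Our goal: commitments that are slow to open

Chiesa, Forbes, and Spooner [CFS17] view a polynomial as a *commitment* to its sum. The commitment is opened by running sumcheck. It is hiding because degree $2(|H|-1)$ leaves room for a product of two low-degree extensions. One factor can vanish on the verifier's queries while the other controls the sum.

They use this property to obtain zero knowledge. We use it to obtain lower bounds, by showing that the same products withstand a verifier who is helped by an untrusted prover for a few rounds.

### 1.3 Main result: sumcheck is round optimal

The *cost* of a protocol is the number of bits that the verifier receives from the prover and from the oracle.

**Theorem 1.1** (Informal version of Theorem 7.1). *Over every finite field, every $r$-round Interactive Proof for summing polynomials of individual degree $2(|H|-1)$ over $H^m$ has cost $\Omega(N^{1/(2r+2)}/r^2)$.*

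The verifier may use private coins, adaptive queries, and unbounded computation. For $H=\{0,1\}$, protocols of cost $\mathrm{poly}(m)$ need $\Omega(m/\log m)$ rounds, which sumcheck achieves. The degree cannot be lowered in general: in odd characteristic, one query reveals the sum of a multilinear polynomial over $\{0,1\}^m$ [JKRS09].

### 1.4 Extensions and applications

#### 1.4.1 Vanishing on a product set

The algebraic counterpart of $\mathbf{coNP}$ is the claim that $P$ vanishes on all of $H^m$. The proof of Theorem 1.1 does not apply to this claim. A different argument covers protocols that, like sumcheck, become more sound as the field grows.

**Theorem 1.2** (Informal version of Corollary 8.4). *Consider an $r$-round protocol for vanishing or for summation, with $\ell$ field elements per prover message, $q$ queries, and soundness error $|\mathbb F|^{-\gamma}$. Then*
$$q\cdot(6r\ell/\gamma)^r\ \ge\ \tfrac1{20}\min\{N,\ \gamma\log|\mathbb F|\}.$$

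Over sufficiently large fields this gives $q\ell^r=\Omega_{r,\gamma}(N)$. When $m=r+1$, sumcheck matches this up to a factor that depends only on $r$ and $\gamma$.

#### 1.4.2 Proofs of proximity

In an Interactive Proof of Proximity [RVW13], a sublinear-time verifier must reject inputs that are far from a language. Gur and Rothblum [GR17] give a language with an $O(r^2)$-round proof verifiable in time $T$, such that every $r$-round proof needs time $T^{100}$.

**Theorem 1.3** (Informal version of Theorem 9.1). *The same separation holds with $O(r)$ rounds in place of $O(r^2)$.*

#### 1.4.3 What remains open

We do not resolve the question of [AW09] in its original form. That question asks for a Boolean oracle $A$, extended over all finite fields at once, with $\mathbf{coNP}^A\not\subseteq\mathbf{AM}^{\tilde A}$. Our hard polynomials are field-valued on $H^m$, and our bound for vanishing needs small soundness error. The exact constant in the exponent of Theorem 1.1 also remains open.

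## 2 Techniques

We first explain why hiding does not directly give a round lower bound (Section 2.1). We then describe how we remove the interaction (Section 2.2), and the ideas behind Theorems 1.1 and 1.2 (Sections 2.3 and 2.4).

### 2.1 Why hiding is not enough

Suppose that the verifier accepts $P$ after querying a small set $S$. By hiding, some polynomial $\delta$ vanishes on $S$ and has nonzero sum. So the verifier accepts the same transcript for the false instance $P+\delta$.

This only shows that the soundness error is positive. The polynomial $\delta$ depends on $S$, which depends on the prover's messages. The false instances obtained from different choices of $P$ might therefore all fall into a tiny set.

In ordinary query complexity one avoids this problem by flipping a random input bit, chosen independently of $S$. No such move is available here, because distinct low-degree polynomials disagree almost everywhere.

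### 2.2 Removing the interaction

We replace a protocol by a random set of polynomials in which membership is certified by few evaluations. This combines the transformations of Goldwasser and Sipser [GS86] and of Babai and Moran [BM88].

We give a direct proof whose parameters serve both of our lower bounds. It turns sums into maxima by means of exponential random variables, as in Cohen's size estimator [Coh97].

### 2.3 Counting denominators

**The product commitment.** Take $P=\hat x\cdot\hat y$, where $\hat x,\hat y$ are low-degree extensions of random vectors over the prime field $\mathbb F_p$. (The same product appears in the communication protocols of [AW09].) Each evaluation of $P$ depends on a few linear forms in $(x,y)$, while the sum is $Q(x,y)=\langle x,y\rangle$. A cheap protocol would therefore cover most pairs $(x,y)$ by affine subspaces of small codimension $w$ that almost determine $Q$.

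**Subspaces have small denominators.** Let $\omega$ be a primitive $p$-th root of unity, and consider the lattice spanned by the additive characters. The indicator of a subspace of codimension $w$ lies in this lattice after scaling by $p^w$. We show that a cover by such subspaces costs only $w$ powers of $p$ per dimension, *however many subspaces it uses*. The proof charges each point to the first subspace that contains it, as in the usual bound on the average sensitivity of a DNF (see [Bop97]).

**The sum has large denominators.** Multiplication by $\omega^Q$ acts on the lattice as a rescaled Fourier transform. It introduces about $\sqrt N$ powers of $p$ in a constant fraction of all directions. As in [Smo87], a small set of errors can affect only a small fraction of the directions. Comparing the two counts gives $w=\Omega(\sqrt N)$.

### 2.4 Lines through every true instance

In Section 2.1 the verifier in fact accepts the whole line $\{P+s\delta\}_{s\in\mathbb F}$. So the accepted false instances contain a punctured line through most true instances. This is a Kakeya-type configuration, and the polynomial method [Dvi09, DKSS13] shows that it is large.

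That method loses a constant factor per dimension, and our space has dimension at least $N$. We therefore pass to a random slice of dimension $w+O(1)$, in which most of the lines can still be found. The result is a soundness error of at least $2^{-O(w)}$, whatever the field size.

## 3 Roadmap

Section 4 gives definitions and the standard facts that we use. The remaining sections are organized as follows.

| Section | Result | Relies on |
|---|---|---|
| 5 | from interaction to certificates (Lemma 5.1) | — |
| 6 | certificates for the product commitment (Theorem 6.1) | Section 4.3 |
| 7 | round complexity of summation (Theorem 7.1) | Sections 5, 6 |
| 8 | vanishing over large fields (Theorem 8.1) | Sections 4.4, 5 |
| 9 | hierarchy for proofs of proximity (Theorem 9.1) | Section 7 |

## 4 Preliminaries

### 4.1 Basic notations

Logarithms are in base $2$. We fix a finite field $\mathbb F$, a subset $H$ with $|H|\ge2$, and an integer $m\ge1$. We set $N:=|H|^m$ and $d:=2(|H|-1)$. The space of $m$-variate polynomials over $\mathbb F$ of individual degree at most $d$ is denoted $\mathcal P$.

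For $z\in H^m$, let $L_z$ be the polynomial of individual degree less than $|H|$ that equals $1$ at $z$ and $0$ elsewhere on $H^m$. The *low-degree extension* of $x\in\mathbb F^{H^m}$ is $\hat x:=\sum_z x_zL_z$.

### 4.2 Interactive Proofs with a polynomial oracle

**Definition 4.1.** Let $r,c,q\ge1$. An *$(r,c,q)$-verifier* draws private coins from a finite set and interacts with a prover for $r$ rounds. In each round it sends an arbitrary (possibly empty) message, and receives one of at most $2^c$ possible replies. It evaluates its input $P\in\mathcal P$ at no more than $q$ points of $\mathbb F^m$, adaptively and at any time. Finally it accepts or rejects.

We write $\mathrm{val}(P)$ for the maximum acceptance probability over all provers. A verifier *solves* a problem with soundness error $\varepsilon$ if $\mathrm{val}(P)\ge2/3$ on true instances and $\mathrm{val}(P)\le\varepsilon$ on false ones.

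**The sumcheck tradeoff.** Split the variables into $r+1$ blocks of size at most $b:=\lceil m/(r+1)\rceil$. Run sumcheck with one round for each of the first $r$ blocks, and let the verifier sum over the last block itself. This solves summation with $(d+1)^b$ field elements per message, $|H|^b$ queries, and soundness error $md/|\mathbb F|$.

**Definition 4.2.** A function $g\colon\mathcal P\to[0,\infty)$ has *certificate size $w$* if the following holds. For every $P$ there is a set $S\subseteq\mathbb F^m$ with $|S|\le w$ such that $g(P')\ge g(P)$ whenever $P'$ agrees with $P$ on $S$. A subset of $\mathcal P$ has certificate size $w$ if its indicator function does.

Taking maxima and scaling by positive constants preserve certificate size. A nondecreasing function of $t$ functions of certificate size $w$ has certificate size $tw$.

### 4.3 Cyclotomic integers

Let $p$ be a prime, $\omega$ a primitive $p$-th root of unity, $K:=\mathbb Q_p(\omega)$, and $\mathcal O:=\mathbb Z_p[\omega]$. Then $\mathcal O$ is a discrete valuation ring with uniformizer $\pi:=1-\omega$ and residue field $\mathbb F_p$. Moreover $p\mathcal O=\pi^{p-1}\mathcal O$ (see [Was97]).

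We write $\mathrm{len}$ for the length of an $\mathcal O$-module, so that $\mathrm{len}(\mathcal O/\pi^s\mathcal O)=s$. A finitely generated $\mathcal O$-submodule of a $K$-vector space is free, and its rank is the dimension of its span.

### 4.4 Multiplicities

A polynomial $R$ in $k$ variables has *multiplicity at least $M$* at a point if all its Hasse derivatives of order less than $M$ vanish there. We use the following facts [DKSS13].

1. Multiplicity at least $M$ at a point amounts to $\binom{M+k-1}{k}$ linear conditions on $R$.
2. Multiplicities add under products, and do not decrease under restriction to an affine subspace. A derivative of order $i$ lowers them by at most $i$.
3. If $R\ne0$, its multiplicities over $\mathbb F^k$ sum to at most $\deg(R)\cdot|\mathbb F|^{k-1}$.

## 5 From interaction to certificates

**Lemma 5.1.** *Fix an $(r,c,q)$-verifier and integers $1\le j<t$, and let $\beta:=2^{c/j}\cdot t/(t-j)$. There is a random set $A\subseteq\mathcal P$ that always has certificate size $qt^r$ and satisfies the following for every $P\in\mathcal P$.*

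1. *If $\mathrm{val}(P)\ge2/3$, then $\Pr[P\in A]\ge1-1/e$.*
2. *$\Pr[P\in A]\le1-\exp\big(-\tfrac32\beta^r\,\mathrm{val}(P)\big)$.*

For a random variable $X\ge0$ with finite mean, let $\mathrm{hm}(X):=1/\mathbb E[1/X]$. Here $1/0=\infty$ and $1/\infty=0$.

**Claim 5.2.**

(a) *For finitely many such variables $X_u$, we have $\mathrm{hm}(\sum_uX_u)\ge\sum_u\mathrm{hm}(X_u)$.*

(b) *Let $S\ge0$ have finite mean $\mu$. Suppose that, given $S$, the variable $1/Z$ is exponential with rate $S$ (so $Z=0$ if $S=0$). Let $Y:=t/\sum_{i=1}^t(1/Z_i)$ for independent copies $Z_i$ of $Z$. Then*
$$\mathrm{hm}(Y)=\mathrm{hm}(S)\qquad\text{and}\qquad\mathbb E[Y^j]\le\Big(\frac{t\mu}{t-j}\Big)^j.$$

*Proof.* For (a), discard the indices with $\mathrm{hm}(X_u)=0$ and put $\lambda_u:=\mathrm{hm}(X_u)/\sum_{u'}\mathrm{hm}(X_{u'})$. By Cauchy–Schwarz, $1/\sum_uX_u\le\sum_u\lambda_u^2/X_u$. Now take expectations.

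For (b), we have $\mathbb E[1/Y]=\mathbb E[1/Z]=\mathbb E[1/S]$. If $\mu=0$ then $Y=0$. Otherwise, for $u>0$, concavity gives
$$\mathbb E[e^{-u/Z}]=\mathbb E\Big[\frac S{S+u}\Big]\le\Big(1+\frac u\mu\Big)^{-1}.$$
Using the identity $x^{-j}=\frac1{(j-1)!}\int_0^\infty u^{j-1}e^{-ux}\,du$, we obtain
$$\mathbb E[Y^j]\le\frac{t^j}{(j-1)!}\int_0^\infty u^{j-1}\Big(1+\frac u\mu\Big)^{-t}du=\frac{(t\mu)^j}{(t-1)\cdots(t-j)}\le\Big(\frac{t\mu}{t-j}\Big)^j.\qquad\square$$

*Proof of Lemma 5.1.* We estimate the value of the protocol from the last round backwards.

**The game tree.** A transcript of length $i$ is a tuple $\tau=(v_1,a_1,\dots,v_i,a_i)$ of verifier messages and prover replies. For $\tau$ of length $r$ and coins $\rho$, let $X_{\tau,\rho}(P):=\Pr[\rho]$ if the verifier, on coins $\rho$ and replies $a_1,\dots,a_r$, sends $v_1,\dots,v_r$ and accepts. Otherwise let $X_{\tau,\rho}(P):=0$. This function has certificate size $q$. Define
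$$\mathrm{val}_\tau:=\sum_\rho X_{\tau,\rho}\quad(i=r),\qquad\mathrm{val}_\tau:=\sum_v\max_a\mathrm{val}_{\tau,v,a}\quad(i<r).$$
A prover can optimize its reply separately after each history, so $\mathrm{val}_\emptyset=\mathrm{val}$.

**The estimators.** We define random functions on $\mathcal P$ by downward induction on the length $i$ of $\tau$. For $i<r$, put $X_{\tau,v}:=\max_aY_{\tau,v,a}$. Let $u$ range over the coins if $i=r$, and over the verifier messages if $i<r$. With fresh independent rate-$1$ exponential variables $E_u$, put
$$S_\tau:=\sum_uX_{\tau,u},\qquad Z_\tau:=\max_u\frac{X_{\tau,u}}{E_u}.$$
Let $Y_\tau$ be the harmonic mean of $t$ fully independent copies of $Z_\tau$. Finally, set
$$A:=\{P:Z_\emptyset(P)\ge2/3\}.$$
By induction, $Z_\tau$ has certificate size $qt^{r-i}$. Hence $A$ has certificate size $qt^r$.

**Analysis.** Fix $P$. Given the values $X_{\tau,u}$, the variable $1/Z_\tau$ is a minimum of independent exponentials, so it is exponential with rate $S_\tau$. We claim that
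$$\mathrm{hm}(S_\tau)\ge\mathrm{val}_\tau\qquad\text{and}\qquad\mathbb E[S_\tau]\le\beta^{r-i}\,\mathrm{val}_\tau.$$
For $i=r$ we have $S_\tau=\mathrm{val}_\tau$. For $i<r$, Claim 5.2(b) gives
$$\mathrm{hm}(X_{\tau,v})\ge\max_a\mathrm{hm}(S_{\tau,v,a}),\qquad\mathbb E[X_{\tau,v}]\le\Big(\sum_a\mathbb E[Y_{\tau,v,a}^j]\Big)^{1/j}\le\beta\max_a\mathbb E[S_{\tau,v,a}].$$
Summing over $v$, and using Claim 5.2(a) for the first bound, completes the induction.

Now $\Pr[P\notin A]=\mathbb E[\exp(-\frac32S_\emptyset)]$. Jensen's inequality gives item 2. Since $e^{-x}\le1/(ex)$, this expectation is at most $2/(3e\cdot\mathrm{hm}(S_\emptyset))$, which gives item 1. $\square$

## 6 Certificates for the product commitment

Fix a prime $p$ and an integer $n\ge1$. Let $W:=\mathbb F_p^n\times\mathbb F_p^n$ and $Q(x,y):=\langle x,y\rangle$.

**Theorem 6.1.** *Let $G\subseteq W$ satisfy $|G|\ge\frac{19}{20}|W|$. Suppose that $G$ is covered by affine subspaces $T_1,\dots,T_M$ of codimension at most $w$, and that $Q$ is constant on each $T_i\cap G$. Then $w\ge\sqrt n/120$.*

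Let $\Lambda\subseteq K^W$ be the $\mathcal O$-span of the additive characters of $W$. It is a ring under pointwise multiplication, and it spans $K^W$. Put $\Lambda':=\omega^{-Q}\Lambda$. For $R\subseteq W$, let $\Lambda_R$ and $\Lambda'_R$ be the images of $\Lambda$ and $\Lambda'$ under restriction to $R$. Both are free of rank $|R|$. Define
$$\mathrm{def}(G):=\mathrm{len}\big(\Lambda_G/(\Lambda_G\cap\Lambda'_G)\big).$$

We bound this quantity in two steps. Theorem 6.1 follows by comparing Lemmas 6.2 and 6.4.

### 6.1 Step 1: a cover makes the defect small

**Lemma 6.2.** *Under the covering hypothesis of Theorem 6.1, $\mathrm{def}(G)\le w(p-1)|G|$.*

*Proof.* Write $\Sigma:=\Lambda_G\cap\Lambda'_G$. The indicator of an affine equation $\lambda(v)=b$ is $\frac1p\sum_{s\in\mathbb F_p}\omega^{s(\lambda(v)-b)}$. Hence $p^w1_{T_i}g\in\Lambda$ for every $g\in\Lambda$. On $G$, multiplying this function by $\omega^Q$ only scales it by a root of unity. So its restriction to $G$ lies in $\Sigma$.

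Let $R_i:=(G\cap T_i)\setminus(T_1\cup\dots\cup T_{i-1})$. These sets partition $G$. Let $\Lambda^{(i)}$ consist of the functions in $\Lambda_G$ that are supported on $R_1\cup\dots\cup R_i$. Then $\Lambda^{(0)}=0$ and $\Lambda^{(M)}=\Lambda_G$, so
$$\mathrm{def}(G)=\sum_{i=1}^M\mathrm{len}\Big(\Lambda^{(i)}\big/\big(\Lambda^{(i-1)}+(\Sigma\cap\Lambda^{(i)})\big)\Big).$$

Restriction to $R_i$ embeds $\Lambda^{(i)}/\Lambda^{(i-1)}$ into $\Lambda_{R_i}$. For $g\in\Lambda$, the function $(p^w1_{T_i}g)|_G$ lies in $\Sigma\cap\Lambda^{(i)}$ and restricts to $p^wg$ on $R_i$. So the $i$-th module in the sum is a subquotient of $\Lambda_{R_i}/p^w\Lambda_{R_i}$, which has length $w(p-1)|R_i|$. Summing over $i$ proves the lemma. $\square$

### 6.2 Step 2: the defect of a dense set is large

We first find the relative position of $\Lambda$ and $\Lambda'$. The $\pi$-adic basis of the character lattice used below is classical (see, e.g., [MM68]). For $e\in\{0,\dots,p-1\}^{2n}$, let $\xi(e):=\sum_ie_i-n(p-1)$.

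**Claim 6.3.** *There is an $\mathcal O$-basis $(b_e)_e$ of $\Lambda$ such that $(\pi^{\xi(e)}b_e)_e$ is an $\mathcal O$-basis of $\Lambda'$.*

*Proof.* For $x\in\mathbb F_p$, let $\theta(x):=(1-\omega^x)/\pi$. Then $\theta(x)\in\mathcal O$ and $\theta(x)\equiv x\pmod\pi$. The functions $1,\theta,\dots,\theta^{p-1}$ therefore have a unit Vandermonde determinant, and form a basis of $\mathcal O^{\mathbb F_p}$.

The characters of $\mathbb F_p$ are $(1-\pi\theta)^s$ for $0\le s<p$. They span the same module as the functions $(\pi\theta)^s$. Taking products over the $2n$ coordinates gives a basis $(\theta_e)_e$ of $\mathcal O^W$ such that $(\pi^{\sum_ie_i}\theta_e)_e$ is a basis of $\Lambda$.

Let $B(u,v):=Q(u+v)-Q(u)-Q(v)$, which is a nondegenerate bilinear form. The characters of $W$ are $\chi_u:=\omega^{B(u,\cdot)}$ for $u\in W$. Define a linear automorphism of $K^W$ by
$$\Phi(g):=\sum_{u'\in W}g(u')\,\omega^{Q(u')}\chi_{u'}.$$
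Clearly $\Phi(\mathcal O^W)=\Lambda$. Since $\sum_{u'}\omega^{Q(u')}=p^n$, completing the square gives
$$\Phi(\chi_{-u})(v)=\sum_{u'}\omega^{Q(u')+B(u',v-u)}=p^n\omega^{-Q(v-u)}=p^n\omega^{-Q(u)}\cdot\omega^{-Q(v)}\chi_u(v).$$
Hence $\Phi(\Lambda)=p^n\Lambda'=\pi^{n(p-1)}\Lambda'$. The basis $b_e:=\Phi(\theta_e)$ has the required property. $\square$

**Lemma 6.4.** *If $|G|\ge\frac{19}{20}|W|$, then $\mathrm{def}(G)\ge(p-1)\sqrt n\,|W|/120$.*

*Proof.* By Claim 6.3,
$$\mathcal D:=(\Lambda+\Lambda')/\Lambda'\ \cong\ \bigoplus_e\mathcal O/\pi^{\max\{0,\xi(e)\}}\mathcal O.$$

**Many summands are long.** For uniformly random $e$, the variable $\xi$ is symmetric and $\mathbb E[\xi^2]=n(p^2-1)/6$. A centered uniform variable on $p$ consecutive integers has kurtosis less than $3$, so $\mathbb E[\xi^4]\le3\,\mathbb E[\xi^2]^2$. The Paley–Zygmund inequality gives
$$\Pr\big[\xi^2\ge\mathbb E[\xi^2]/6\big]\ge\frac{25}{108}>\frac15.$$
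Let $s:=\lceil(p-1)\sqrt n/6\rceil$. By symmetry and integrality, at least $|W|/10$ indices $e$ have $\xi(e)\ge s$. Thus $\mathrm{len}(\mathcal D/\pi^s\mathcal D)\ge s|W|/10$.

**Removing the errors.** Let $Z\subseteq K^W$ be the space of functions that vanish on $G$. It has dimension at most $|W|/20$. We have
$$\frac{\Lambda_G}{\Lambda_G\cap\Lambda'_G}\ \cong\ \frac{\Lambda+\Lambda'+Z}{\Lambda'+Z}\ \cong\ \frac{\Lambda+\Lambda'}{\Lambda'+\big(Z\cap(\Lambda+\Lambda')\big)}.$$
The module $Z\cap(\Lambda+\Lambda')$ is generated by at most $|W|/20$ elements. So the right-hand side is a quotient of $\mathcal D$ by that many elements. In $\mathcal D/\pi^s\mathcal D$, each of them generates a submodule of length at most $s$. Therefore
$$\mathrm{def}(G)\ge\frac{s|W|}{10}-\frac{s|W|}{20}=\frac{s|W|}{20}.\qquad\square$$

## 7 The round complexity of polynomial summation

**Theorem 7.1.** *Let $c$ be an integer. Suppose that an $(r,c,q)$-verifier solves the problem "$\sum_{z\in H^m}P(z)=0$" on $\mathcal P$ with soundness error $1/3$. Then*
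$$q\log|\mathbb F|\cdot(110\,r^2c)^r\ \ge\ \frac{\sqrt N}{60000}.$$

*Proof.* Let $|\mathbb F|=p^k$ with $p$ prime.

**Removing the interaction.** Apply Lemma 5.1 with $j:=10rc$ and $t:=(10r+1)j\le110r^2c$. Then
$$\beta^r=2^{1/10}\Big(1+\frac1{10r}\Big)^r<1.2.$$
So true instances lie in $A$ with probability at least $0.632$. False instances lie in $A$ with probability at most $1-e^{-0.6}<0.452$.

Take $L:=\lceil65\ln(20p)\rceil\le241\log p$ independent copies of $A$. Let $A^*$ consist of the polynomials that lie in at least $0.54L$ of them. This set has certificate size $Lqt^r$. By Hoeffding's inequality, it misclassifies each fixed polynomial with probability at most
$$e^{-2(0.088)^2L}\le e^{-L/65}\le\frac1{20p}.$$

**The hard instances.** Let $n:=N$, index the coordinates of $\mathbb F_p^n$ by $H^m$, and fix $z_0\in H^m$. For $v=(x,y)\in W$ and $s\in\mathbb F_p$, define
$$P_{v,s}:=\hat x\cdot\hat y-sL_{z_0}\ \in\mathcal P.$$
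Its sum over $H^m$ is $Q(v)-s$.

Call $v$ *good* if $A^*$ classifies all $p$ polynomials $P_{v,s}$ correctly. By a union bound and averaging, we can fix $A^*$ so that the set $G$ of good points has size at least $\frac{19}{20}|W|$.

**The cover.** Let $v=(x,y)\in G$. Then $P_{v,Q(v)}\in A^*$, and we let $S$ be a certificate for this. Let $T_v$ be the set of pairs $(x',y')$ whose low-degree extensions agree on $S$ with those of $x$ and $y$, respectively.

Each point of $S$ imposes $2k$ affine equations over $\mathbb F_p$. So $T_v$ is an affine subspace through $v$ of codimension at most $2kLqt^r$.

If $v'\in T_v$, then $P_{v',Q(v)}$ agrees with $P_{v,Q(v)}$ on $S$, and hence lies in $A^*$. If $v'$ is also good, this forces $Q(v')=Q(v)$. Theorem 6.1 now gives $2kLqt^r\ge\sqrt N/120$. The result follows because $kL\le241\log|\mathbb F|$. $\square$

**Corollary 7.2.** *Every $r$-round protocol for summation has cost $\Omega(N^{1/(2r+2)}/r^2)$. If $H=\{0,1\}$ and $6m\le|\mathbb F|\le2^{\mathrm{poly}(m)}$, then $\Theta(m/\log m)$ rounds are necessary and sufficient for cost $\mathrm{poly}(m)$.*

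*Proof.* A protocol of cost $C$ has $c=O(C)$ and $q\log|\mathbb F|\le C$, so both lower bounds follow from Theorem 7.1. For the upper bound, use the tradeoff of Section 4.2 with blocks of $\Theta(\log m)$ variables. $\square$

## 8 Vanishing on a product set over large fields

We now consider the following promise problem on $\mathcal P$. True instances vanish on $H^m$. False instances are nonzero at exactly one point of $H^m$. Any protocol for vanishing or for summation solves this problem.

**Theorem 8.1.** *Suppose that an $(r,c,q)$-verifier solves this promise problem with soundness error $\varepsilon$. Let $j\ge1$ be an integer and put $w:=q(2j)^r$. If $w\le N/20$, then*
$$\log(1/\varepsilon)\ \le\ \frac{rc}j+r+2w+16.$$

We need two lemmas. The first is the hiding property of algebraic commitments, and its proof follows [AW09] and [CFS17]. Let $\mathcal V\subseteq\mathcal P$ be the space of polynomials that vanish on $H^m$.

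**Lemma 8.2.** *Let $S\subseteq\mathbb F^m$ be finite. For all but at most $|S|$ points $z\in H^m$, some $\delta\in L_z+\mathcal V$ vanishes on $S$.*

*Proof.* The polynomials of individual degree less than $|H|$ that vanish on $S$ form a space of dimension at least $N-|S|$. Each is determined by its values on $H^m$. So they have at most $|S|$ common zeros in $H^m$. For any other $z$, choose $g$ in this space with $g(z)=1$ and take $\delta:=gL_z$. $\square$

The second lemma is a variant of the Kakeya bound of [DKSS13], proved by their method.

**Lemma 8.3.** *Let $E\subseteq\mathbb F^D\times(\mathbb F\setminus\{0\})$. Suppose that, for at least half of all $y\in\mathbb F^D$, there is $\eta\in\mathbb F^D$ such that $(y+s\eta,s)\in E$ for all $s\ne0$. Then $|E|\ge(|\mathbb F|/4)^{D+1}$.*

*Proof.* Let $M$ be a positive multiple of $4$ and put $b:=M|\mathbb F|/4-1$. Suppose that
$$|E|\binom{M+D}{D+1}<\binom{b+D+1}{D+1}.$$
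Then some nonzero polynomial $R(y,s)$ of degree at most $b$ has multiplicity at least $M$ at every point of $E$. Dividing $R$ by a power of $s$ does not change these multiplicities. So we may assume that $R(\cdot,0)$ is not the zero polynomial.

Take $y$ and $\eta$ as in the hypothesis. Restrict any Hasse derivative of $R$ of order less than $M/2$ to the line $s\mapsto(y+s\eta,s)$. The restriction has multiplicity at least $M/2$ at $|\mathbb F|-1$ points, and its degree is at most $b<(M/2)(|\mathbb F|-1)$. So it is identically zero, and in particular it vanishes at $s=0$.

Hence $R(\cdot,0)$ has multiplicity at least $M/2$ at half of all points. This forces $b\ge M|\mathbb F|/4$, a contradiction. Therefore $|E|\ge\binom{b+D+1}{D+1}\big/\binom{M+D}{D+1}$, and the lemma follows as $M\to\infty$. $\square$

*Proof of Theorem 8.1.* Apply Lemma 5.1 with $t:=2j$, so that $\beta^r=2^{r+rc/j}$. The random set $A$ has certificate size $w$. It contains each false instance with probability at most $\frac32\beta^r\varepsilon$.

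**A random slice.** Let $D:=w+5$. Independently of $A$ and of each other, choose a uniform $z\in H^m$ and uniform $P_0,\dots,P_D\in\mathcal V$. Define
$$\varphi(y,s):=P_0+\sum_{i=1}^Dy_iP_i+sL_z,\qquad E:=\{(y,s):s\ne0,\ \varphi(y,s)\in A\}.$$
For $s\ne0$, the polynomial $\varphi(y,s)$ is a false instance. Hence
$$\mathbb E|E|\le\tfrac32\beta^r\varepsilon\,|\mathbb F|^{D+1}.\tag{1}$$

**Most points have a line.** Fix $y$. The polynomial $P:=\varphi(y,0)$ is uniform in $\mathcal V$ and independent of $(A,z,P_1,\dots,P_D)$. It lies in $A$ with probability at least $1-1/e$. In that case let $S$ be a certificate for $P$, chosen as a function of $(A,P)$ only. Conditioned on $(A,P)$, we have the following.

- By Lemma 8.2, except with probability $w/N\le1/20$, the restriction $L_z|_S$ lies in $\mathcal V|_S$.
- The space $\mathcal V|_S$ has at most $|\mathbb F|^w$ hyperplanes. So, except with probability $|\mathbb F|^{w-D}\le1/32$, it is spanned by $P_1|_S,\dots,P_D|_S$.

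When both events occur, there is $\eta$ such that $\sum_i\eta_iP_i+L_z$ vanishes on $S$. Then $\varphi(y+s\eta,s)$ agrees with $P$ on $S$, and so lies in $A$, for every $s$. Thus $y$ has a line in $E$ with probability at least $1-1/e-1/20-1/32>0.55$.

**Conclusion.** By averaging, with probability at least $1/10$, at least half of all $y$ have a line in $E$. Lemma 8.3 then gives $\mathbb E|E|\ge\frac1{10}(|\mathbb F|/4)^{D+1}$. Comparing with (1),
$$\varepsilon\ \ge\ \frac{4^{-(w+6)}}{15\beta^r}\ \ge\ 2^{-(2w+16+r+rc/j)}.\qquad\square$$

**Corollary 8.4.** *Suppose that $c\le\ell\log|\mathbb F|$ and $\varepsilon\le|\mathbb F|^{-\gamma}$, where $\ell\ge1$ and $0<\gamma\le1$. Then*
$$q(6r\ell/\gamma)^r\ge\tfrac1{20}\min\{N,\gamma\log|\mathbb F|\}.$$

*Proof.* Take $j:=\lceil2r\ell/\gamma\rceil$, so that $4^r\le w\le q(6r\ell/\gamma)^r$. Either $w>N/20$, or Theorem 8.1 gives $\frac\gamma2\log|\mathbb F|\le r+2w+16\le7w$. $\square$

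**Remark 8.5.** To check vanishing, the verifier can pick a random $\alpha\in\mathbb F^m$ and run sumcheck on the claim $\sum_zP(z)L_z(\alpha)=0$. The summand has individual degree at most $3(|H|-1)$ in $z$. For $m=r+1$ this takes $\ell\le3|H|$ and $q=|H|$, with soundness error $O(m|H|/|\mathbb F|)$. So $q\ell^r\le3^rN$, which matches Corollary 8.4 over sufficiently large fields.

## 9 A linear round hierarchy for proofs of proximity

An *Interactive Proof of Proximity* (IPP) for a set $\Pi$ of strings, with proximity parameter $\delta$, has a verifier with query access to the input. Inputs in $\Pi$ must have value at least $2/3$. Inputs at relative Hamming distance at least $\delta$ from $\Pi$ must have value at most $1/3$.

For $m\ge200$, let $p$ be the least prime that is at least $100m^3$, so that $p\le m^4$. Put $\mathbb F:=\mathbb F_p$, $H:=\{0,\dots,m-1\}$, $\Delta:=2m(m-1)$, and $n:=p^m$. Let $\Pi_m\subseteq\mathbb F^n$ be the set of evaluation tables of $m$-variate polynomials that have total degree at most $\Delta$ and sum to zero on $H^m$.

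**Theorem 9.1.** *Fix constants $r\ge1$ and $0<\delta\le1/2$.*

1. *$\Pi_m$ has a public-coin $r$-round IPP with verifier time $n^{1/r}\cdot\mathrm{polylog}(n)$.*
2. *Every $r$-round IPP for $\Pi_m$ has cost $\Omega(n^{1/(8r+8)})$.*

*In particular, $1000(r+1)$ rounds allow a verifier time $T$ such that no $r$-round verifier runs in time $T^{100}$.*

*Proof.* For item 1, let $\delta':=\min\{\delta/2,1/10\}$. The verifier first runs the low-degree test of [RS96]. This test takes time $\mathrm{poly}(m,\Delta,\log p,1/\delta')$ and always accepts polynomials of total degree at most $\Delta$. It rejects tables that are $\delta'$-far from all such polynomials with probability at least $9/10$.

The parties then run sumcheck with $r$ blocks of at most $\lceil m/r\rceil$ variables. Each message is a polynomial of total degree at most $\Delta$, and so has at most $p\cdot n^{1/r}$ coefficients. The protocol ends with one query to the table at a uniformly random point. Completeness and the time bound are immediate.

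For soundness, suppose that the table is $\delta$-far from $\Pi_m$ but $\delta'$-close to a polynomial $P$ of total degree at most $\Delta$. Then $P$ has nonzero sum. Sumcheck run against $P$ accepts with probability at most $r\Delta/p\le1/50$ for $m\ge r$. The table differs from $P$ at the final query with probability at most $1/10$. So the verifier accepts with probability less than $1/3$.

For item 2, every $P\in\mathcal P$ has total degree at most $\Delta$. If its sum is zero, its table is in $\Pi_m$. Otherwise its table is at distance at least $1-\Delta/p>1/2$ from $\Pi_m$. So an IPP for $\Pi_m$ solves summation on $\mathcal P$. Corollary 7.2 applies with $N=m^m\ge n^{1/4}$.

Finally, with $1000(r+1)$ rounds, item 1 gives $T^{100}=n^{1/(10r+10)}\cdot\mathrm{polylog}(n)=o(n^{1/(8r+8)})$. $\square$
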